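\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Jac}{Jac}
\allowdisplaybreaks

\begin{document}

\title[Rota-Baxter and dendriform vertex algebras]
{On Rota-Baxter and dendriform vertex algebras via triangular matrices}
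\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo, Liu and Wang showed that the relations among Rota-Baxter, dendriform
and associative algebras carry over to vertex algebras. This paper gives a short
proof of their result in full. The dendriform axioms are read as the ordinary
axioms for one vertex operator on two copies of the underlying space. The
statements on Rota-Baxter operators then come from one product of $2\times2$
triangular matrices, and the splitting of the Jacobi identity from the Leibniz
rule.
\end{abstract}

\subjclass[2020]{17B69, 17B38}
\keywords{Vertex algebra, vertex Leibniz algebra, Rota-Baxter operator,
dendriform algebra, Jacobi identity}

\maketitle

\tableofcontents

\section{Introduction}
This paper gives a simpler proof of the relations among vertex algebras,
Rota-Baxter operators and dendriform vertex algebras that were established
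in~\cite{BGLW}.

\subsection{Vertex algebras, Rota-Baxter operators and dendriform algebras}
Loday's dendriform algebras~\cite{Lo} have two operations whose sum is
associative. Aguiar~\cite{Ag} and Ebrahimi-Fard~\cite{E} showed that a
Rota-Baxter operator on an associative algebra produces such a pair. Their sum
is the analog of the second Lie bracket of Semenov-Tian-Shansky~\cite{S}, which
Xu~\cite{X} carried over to vertex operator algebras. Bai, Guo, Liu and
Wang~\cite{BGLW} defined Rota-Baxter and dendriform vertex algebras and proved
that these relations persist. Their result has four parts.
\begin{enumerate}
\item[(a)] A Rota-Baxter operator of any weight on a vertex algebra defines a
second vertex operator satisfying the Jacobi identity
\cite[Theorem~3.26]{BGLW}.
\item[(b)] It also defines a dendriform field algebra. In weight zero this is a
dendriform vertex Leibniz algebra, and a dendriform vertex algebra if the
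operator commutes with translation \cite[Theorem~4.6]{BGLW}.
\item[(c)] In each of these three kinds of dendriform algebras, the sum of the two
operations satisfies the corresponding unsplit axioms \cite[Theorem~4.7]{BGLW}.
\item[(d)] A dendriform vertex Leibniz algebra satisfies three Jacobi identities,
which are equivalent in the presence of a translation operator
\cite[Theorem~4.11]{BGLW}.
\end{enumerate}

The proofs in~\cite{BGLW} proceed axiom by axiom. For (a), two triple products
are expanded into nine terms each and compared through seven instances of weak
commutativity, and weak associativity needs a second computation of this kind.
Alhussein~\cite{Al} recently reproved the translation invariant case with
integrated $\la$-brackets, again by expanding and using seven instances of the
Jacobi identity. For (b) and (c), the axioms are checked separately. For (d),
a lemma of Li is applied to each of the three identities, and each of the two
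equivalences takes its own computation with delta functions.

\subsection{Triangular matrices and the double}
We replace these verifications by two observations. First, if $P$ is a
Rota-Baxter operator of weight $\la$ on $V$, then the matrices
\[
\begin{pmatrix}Pa&u\\0&Pa+\la a\end{pmatrix},\qquad a,u\in V,
\]
are closed under the vertex operator of $V\otimes M_2(\C)$. Those with $u=a$ give
(a), and the upper right corner gives (b). Second, two operations on $V$ combine
into one vertex operator on a double $V\oplus\overline V$, for which
$a\mapsto\bar a$ is a derivation. The dendriform axioms are the ordinary axioms
with one argument barred, and the Leibniz rule supplies the case with no bar.
This gives (c), and turns (d) into the usual symmetry of the Jacobi identity.

Both devices are known for ordinary algebras. The double is that of Gubarev and
Kolesnikov \cite[Section~4]{GK}, who build on the splitting of operads
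in~\cite{BBGN}. It is the semidirect product with the bimodule that is obtained
at the end of~\cite{BGLW} as a consequence of (c) and (d). The matrices are a form
of the description of a Rota-Baxter operator by its graph (see~\cite{S,U}),
applied to Brzezi\'nski's Rota-Baxter system $(P,P+\la\Id)$; see~\cite{Br,Da}.
The theorems of these papers concern finite multilinear identities, whereas the
vertex axioms involve infinite sums and exponents that depend on the arguments.
We use none of those theorems. Our contribution is to show that the two devices
work for the vertex axioms and yield all of (a)--(d). The two classical lemmas
that we need on the Jacobi identity are proved here as well.

\subsection{Layout of the paper}
Section~\ref{sec:va} contains the definitions and the two classical lemmas.
In Section~\ref{sec:rb}, we multiply the triangular matrices and obtain (a)
(Theorem~\ref{thm:derived}), for which neither lemma is needed.
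In Section~\ref{sec:dend}, we introduce the double and deduce (b), (c) and (d)
(Theorems~\ref{thm:rbdend}, \ref{thm:split} and~\ref{thm:jacobi}).

\smallskip
\noindent
{\bf Conventions.} The ground field is $\C$, and $\N=\{0,1,2,\dots\}$. We expand
$(x+y)^n$ in nonnegative powers of $y$ and put $\delta(x)=\sum_{n\in\Z}x^n$.
Linear maps act on formal series coefficientwise. Results of~\cite{BGLW} are
numbered as in the arXiv version.

\section{Vertex algebras and the Jacobi identity}\label{sec:va}
In this section, we fix notation for the axioms of a vertex algebra and compare
these axioms on a single triple of vectors. All of the material is classical.

\subsection{The definitions}
By an \name{algebra} we mean a vector space $U$ with a bilinear map
$U\times U\to U((z))$, $(a,b)\mapsto Y(a,z)b$. Thus the truncation property is
always assumed. Subalgebras, homomorphisms and derivations have the usual
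meaning. Put
\[
\delta_1=z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big),\quad
\delta_2=z_0^{-1}\delta\Big(\frac{-z_2+z_1}{z_0}\Big),\quad
\delta_3=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big).
\]
Each $\delta_i$ is annihilated by $z_0-z_1+z_2$, and we have the elementary
identities \cite[Section~2.3]{LL}
\begin{equation}\label{eq:delta}
\delta_1-\delta_2=\delta_3,\qquad
\delta_1=z_1^{-1}\delta\Big(\frac{z_0+z_2}{z_1}\Big),\qquad
\delta_3=z_1^{-1}\delta\Big(\frac{z_2+z_0}{z_1}\Big).
\end{equation}
To $a,b,c\in U$ we attach the series
\begin{equation}\label{eq:ABC}
A=Y(a,z_1)Y(b,z_2)c,\quad B=Y(b,z_2)Y(a,z_1)c,\quad C=Y(Y(a,z_0)b,z_2)c
\end{equation}
and, for $N\in\N$, the three \name{defects}
\begin{align*}
\Ass_N(a,b,c)&=(z_0+z_2)^N\big(A|_{z_1=z_0+z_2}-C\big),\\
\Com_N(a,b,c)&=(z_1-z_2)^N(A-B),\\
\Jac(a,b,c)&=\delta_1A-\delta_2B-\delta_3C.
\end{align*}
Like $A$, $B$ and $C$, the defects are trilinear, are preserved by homomorphisms,
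and obey the Leibniz rule under derivations. If $\Ass_N$ or $\Com_N$ vanishes on
a triple, then it does so for all larger $N$.

A \name{translation operator} of $U$ is a linear map $D:U\to U$ such that, for
all $a,b\in U$,
\begin{equation}\label{eq:D}
Y(a,z)b=e^{zD}Y(b,-z)a,\qquad [D,Y(a,z)]b=\frac{d}{dz}Y(a,z)b.
\end{equation}
The second condition can be replaced by $Y(Da,z)=\frac{d}{dz}Y(a,z)$, because the
first one gives
\[
\frac{d}{dz}Y(a,z)b-Y(Da,z)b
=e^{zD}\Big([D,Y(b,w)]a-\frac{d}{dw}Y(b,w)a\Big)\Big|_{w=-z}.
\]

\begin{df}[\cite{BGLW,HL,LTW}]
An algebra $U$ is called
\begin{enumerate}
\item \name{weakly associative}, or a \name{field Leibniz algebra}, if for all
$a,c$ there is $N$ such that $\Ass_N(a,b,c)=0$ for all $b$;
\item \name{weakly commutative} if for all $a,b$ there is $N$ such that
$\Com_N(a,b,c)=0$ for all $c$;
\item a \name{vertex Leibniz algebra} if the Jacobi identity $\Jac(a,b,c)=0$
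holds for all $a,b,c$;
\item a \name{vertex algebra without vacuum} if it is a vertex Leibniz algebra
equipped with a translation operator.
\end{enumerate}
\end{df}

A vertex algebra $(V,Y,\mathbf 1)$, and in particular a vertex operator algebra,
satisfies (iv) with $Da=a_{-2}\mathbf 1$ \cite[Section~3.1]{LL}. So all results
below apply to it.

\subsection{The Jacobi identity for one triple}
The first lemma is due to Li (see \cite[Lemma~4.10]{BGLW}, and also
\cite{LL,R}). The second goes back to \cite[Section~2.7]{FHL} and~\cite{HL}. We
give the standard arguments.

\begin{lm}\label{lm:jac}
Let $a,b,c$ be elements of an algebra $U$. Then $\Jac(a,b,c)=0$ if and only if
$\Com_N(a,b,c)=0$ and $\Ass_N(a,b,c)=0$ for some $N$. In that case the first of
these two equations holds whenever $z^NY(a,z)b\in U[[z]]$, and the second
whenever $z^NY(a,z)c\in U[[z]]$.
\end{lm}
\begin{proof}
If $z^NY(a,z)b\in U[[z]]$, then $z_0^N\delta_3C$ has no negative powers of $z_0$,
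so $\Res_{z_0}z_0^N\Jac=\Com_N$. If $z^NY(a,z)c\in U[[z]]$, then
$z_1^N\delta_2B$ has no negative powers of $z_1$, so
$\Res_{z_1}z_1^N\Jac=\Ass_N$ by \eqref{eq:delta}.

Conversely, let $\Com_N=\Ass_N=0$, and enlarge $N$ so that
$z^NY(a,z)c\in U[[z]]$. Then
\[
f(z_1,z_2):=z_1^N(z_1-z_2)^NA=z_1^N(z_1-z_2)^NB
\]
lies in $U[[z_1]]((z_2))$. Hence
$\delta_1f-\delta_2f=\delta_3f=\delta_3f(z_0+z_2,z_2)$, and
\[
z_0^Nz_1^N\Jac=\delta_3\big(f(z_0+z_2,z_2)-z_0^N(z_0+z_2)^NC\big)
=z_0^N\delta_3\Ass_N=0.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:sym}
Let $a,b,c$ be elements of an algebra with a translation operator $D$.
\begin{enumerate}
\item $\Ass_N(a,b,c)=0$ if and only if $\Com_N(a,c,b)=0$.
\item The condition $\Jac(a,b,c)=0$ is invariant under permutations of $a,b,c$.
\end{enumerate}
\end{lm}
\begin{proof}
By Taylor's formula, $Y(u,z+w)=e^{wD}Y(u,z)e^{-wD}=Y(e^{wD}u,z)$ for every $u$.
With the skew-symmetry in \eqref{eq:D}, the first equality gives
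\[
\Ass_N(a,b,c)=e^{z_2D}(z_0+z_2)^N\big(Y(a,z_0)Y(c,-z_2)b-Y(c,-z_2)Y(a,z_0)b\big).
\]
The coefficient of each power of $z_0$ is a Laurent series in $z_2$, and
$e^{z_2D}$ is invertible on such series. This proves (i).

By (i) and Lemma~\ref{lm:jac}, $\Jac(a,b,c)=0$ means that $\Com_N(a,b,c)$ and
$\Com_N(a,c,b)$ vanish for some $N$. This is symmetric in $b$ and $c$. Next, the
substitution $(z_0,z_1,z_2)\mapsto(-z_0,z_2,z_1)$ sends
$(\delta_1,\delta_2,\delta_3)$ to $(-\delta_2,-\delta_1,\delta_3)$. It therefore
sends $\Jac(b,a,c)$ to $\Jac(a,b,c)$, since
\[
\delta_3Y(Y(b,-z_0)a,z_1)c=\delta_3Y(Y(b,-z_0)a,z_2+z_0)c
=\delta_3Y(e^{z_0D}Y(b,-z_0)a,z_2)c=\delta_3C.
\]
The two transpositions generate $S_3$.
\end{proof}

Lemmas~\ref{lm:jac} and~\ref{lm:sym}(i), applied to all triples, give the
following statement.

\begin{coro}\label{co:jac}
An algebra is a vertex Leibniz algebra if and only if it is weakly associative
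and weakly commutative. If it has a translation operator, then each of these two
properties implies the other.
\end{coro}

\section{Rota-Baxter operators and triangular matrices}\label{sec:rb}
In this section, we write the Rota-Baxter identity as a product of two matrices
and read off the properties of the derived vertex operator.

\subsection{Matrices over a vertex algebra}
For an algebra $(V,Y)$ and an ordinary associative $\C$-algebra $R$, we make
$V\otimes R$ an algebra by
\[
Y(a\otimes r,z)(b\otimes s)=Y(a,z)b\otimes rs.
\]
For $R=M_2(\C)$, this is the row-by-column product of matrices with entries
in~$V$.

\begin{lm}\label{lm:tensor}
If $V$ is weakly associative, then so is $V\otimes R$. If $V$ is a vertex Leibniz
algebra and $R$ is commutative, then $V\otimes R$ is a vertex Leibniz algebra,
and each translation operator $D$ of $V$ gives a translation operator
$D\otimes\Id$ of $V\otimes R$.
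\end{lm}
\begin{proof}
We have $F(a\otimes r,b\otimes s,c\otimes t)=F(a,b,c)\otimes rst$ for $F=\Ass_N$,
and for $F=\Jac$ when $rs=sr$. Likewise \eqref{eq:D} passes to
$(a\otimes r,b\otimes s)$ when $rs=sr$. Now extend by linearity. As an exponent
for $\sum a_i\otimes r_i$ and $\sum c_j\otimes t_j$, take the largest of the
exponents for the pairs $(a_i,c_j)$.
\end{proof}

\begin{df}
A \name{Rota-Baxter operator (RBO) of weight $\la\in\C$} on an algebra $(V,Y)$ is
a linear map $P:V\to V$ such that
\[
Y(Pa,z)Pb=P\big(Y(Pa,z)b+Y(a,z)Pb+\la Y(a,z)b\big),\quad a,b\in V.
\]
\end{df}

Given such a $P$, put $Q=P+\la\Id$ and
\begin{equation}\label{eq:ops}
a\prec_zb=Y(a,z)Qb,\qquad a\succ_zb=Y(Pa,z)b,\qquad
a\star_zb=a\prec_zb+a\succ_zb.
\end{equation}
We also put
\[
M(a,u)=\begin{pmatrix}Pa&u\\0&Qa\end{pmatrix}\in V\otimes M_2(\C),\qquad
T=\begin{pmatrix}0&1\\0&\la\end{pmatrix}\in M_2(\C).
\]
The identity matrix $I$ and $T$ generate a commutative subring $\C[T]$ of
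$M_2(\C)$.

\begin{lm}\label{lm:matrix}
For all $a,b,u,v\in V$, we have
\begin{equation}\label{eq:matrix}
Y(M(a,u),z)M(b,v)=M(a\star_zb,\ u\prec_zb+a\succ_zv).
\end{equation}
\end{lm}
\begin{proof}
The upper right entries agree by \eqref{eq:ops}. The upper left entries agree by
the Rota-Baxter identity $Y(Pa,z)Pb=P(a\star_zb)$. Adding $\la\,a\star_zb$ to both
sides of this identity gives $Y(Qa,z)Qb=Q(a\star_zb)$, so the lower right entries
agree.
\end{proof}

\subsection{The derived vertex operator}

\begin{thm}\label{thm:derived}
Let $P$ be an RBO of weight $\la$ on a vertex Leibniz algebra $(V,Y)$.
\begin{enumerate}
\item $P$ is a homomorphism from $(V,\star_z)$ to $(V,Y)$.
\item $(V,\star_z)$ is a vertex Leibniz algebra. If $P$ commutes with a
translation operator $D$ of $(V,Y)$, then $(V,\star_z,D)$ is a vertex algebra
without vacuum.
\item $P$ is an RBO of weight $\la$ on $(V,\star_z)$.
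\end{enumerate}
\end{thm}
\begin{proof}
(i) is the Rota-Baxter identity.

(ii) By \eqref{eq:matrix}, the map $a\mapsto M(a,a)=Pa\otimes I+a\otimes T$ is an
injective homomorphism from $(V,\star_z)$ to the vertex Leibniz algebra
$V\otimes\C[T]$. If $PD=DP$, then it intertwines $D$ with $D\otimes\Id$. So
$(V,\star_z)$ inherits the Jacobi identity and, in the latter case, \eqref{eq:D}.

(iii) By (i), we have
\[
P(Pa\star_zb+a\star_zPb+\la\,a\star_zb)=Y(P^2a,z)Pb+Y(Pa,z)QPb=Pa\star_zPb.
\qedhere
\]
\end{proof}

\section{Dendriform vertex algebras and their doubles}\label{sec:dend}
In this section, we identify the dendriform axioms with the ordinary axioms for
the double, and then deduce the remaining three theorems.

\subsection{The double}
Let $V$ be a vector space with bilinear maps
$\prec_z,\succ_z:V\times V\to V((z))$, and let $\star_z$ be their sum.

\begin{df}[{\cite[Definition~4.3]{BGLW}}]
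We call $V$ a \name{dendriform field algebra} if for all $a,c$ there is $N$ such
that, for all $b$,
\begin{align}
(z_0+z_2)^N\big(a\prec_{z_0+z_2}(b\star_{z_2}c)-(a\prec_{z_0}b)\prec_{z_2}c\big)&=0,
\label{eq:a1}\\
(z_0+z_2)^N\big(a\succ_{z_0+z_2}(b\prec_{z_2}c)-(a\succ_{z_0}b)\prec_{z_2}c\big)&=0,
\label{eq:a2}\\
(z_0+z_2)^N\big(a\succ_{z_0+z_2}(b\succ_{z_2}c)-(a\star_{z_0}b)\succ_{z_2}c\big)&=0.
\label{eq:a3}
\end{align}
A \name{dendriform vertex Leibniz algebra} is a dendriform field algebra in which
for all $a,b$ there is $N$ such that, for all $c$,
\begin{align}
(z_1-z_2)^N\big(a\succ_{z_1}(b\prec_{z_2}c)-b\prec_{z_2}(a\star_{z_1}c)\big)&=0,
\label{eq:c2}\\
(z_1-z_2)^N\big(a\succ_{z_1}(b\succ_{z_2}c)-b\succ_{z_2}(a\succ_{z_1}c)\big)&=0.
\label{eq:c3}
\end{align}
A \name{dendriform vertex algebra} is a dendriform field algebra with a linear
map $D:V\to V$ such that, for all $a,b$,
\begin{equation}\label{eq:dD}
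\begin{aligned}
a\prec_zb&=e^{zD}(b\succ_{-z}a),&\qquad
D(a\prec_zb)-a\prec_zDb&=\tfrac{d}{dz}(a\prec_zb),\\
a\succ_zb&=e^{zD}(b\prec_{-z}a),&\qquad
D(a\succ_zb)-a\succ_zDb&=\tfrac{d}{dz}(a\succ_zb).
\end{aligned}
\end{equation}
\end{df}

For the moment we assume none of these axioms. Let
$\overline V=\{\bar a\mid a\in V\}$ be a second copy of $V$. The \name{double} of
$V$ is the algebra $\hV=V\oplus\overline V$ with
\begin{equation}\label{eq:double}
\widehat Y(a+\bar u,z)(b+\bar v)=a\star_zb+\overline{u\prec_zb+a\succ_zv}.
\end{equation}
A linear map $D$ on $V$ extends to $\hV$ by $\hD(a+\bar u)=Da+\overline{Du}$.

On a triple with at least two barred entries, the series \eqref{eq:ABC} for $\hV$
vanish. On a triple with exactly one, they are the barred copies of the following
series.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &A&B&C\\ \hline
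(\bar a,b,c)&a\prec_{z_1}(b\star_{z_2}c)&b\succ_{z_2}(a\prec_{z_1}c)&(a\prec_{z_0}b)\prec_{z_2}c\\
(a,\bar b,c)&a\succ_{z_1}(b\prec_{z_2}c)&b\prec_{z_2}(a\star_{z_1}c)&(a\succ_{z_0}b)\prec_{z_2}c\\
(a,b,\bar c)&a\succ_{z_1}(b\succ_{z_2}c)&b\succ_{z_2}(a\succ_{z_1}c)&(a\star_{z_0}b)\succ_{z_2}c
\end{array}
\end{equation}
Finally, \eqref{eq:double} shows that $a+\bar u\mapsto\bar a$ is a derivation of
$\hV$. So every defect $F$ satisfies
\begin{equation}\label{eq:leibniz}
\overline{F(a,b,c)}=F(\bar a,b,c)+F(a,\bar b,c)+F(a,b,\bar c),\quad a,b,c\in V.
\end{equation}
Thus the defects of $\hV$ need only be tested on the three rows of
\eqref{eq:table}.

\begin{prop}\label{prop:double}
With this notation, the following hold.
\begin{enumerate}
\item $V$ is a dendriform field algebra if and only if $\hV$ is a field Leibniz
algebra.
\item $V$ is a dendriform vertex Leibniz algebra if and only if $\hV$ is a vertex
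Leibniz algebra.
\item $D$ satisfies \eqref{eq:dD} if and only if $\hD$ is a translation operator
of $\hV$.
\item $(V,D)$ is a dendriform vertex algebra if and only if $(\hV,\hD)$ is a
vertex algebra without vacuum.
\end{enumerate}
\end{prop}
\begin{proof}
On the three rows of \eqref{eq:table}, the equation $\Ass_N=0$ reads
\eqref{eq:a1}, \eqref{eq:a2} and \eqref{eq:a3}. If $N$ is an exponent for these
axioms for each of the pairs $(a,c)$, $(u,c)$ and $(a,w)$, then
$\Ass_N(a+\bar u,y,c+\bar w)=0$ for all $y\in\hV$, by trilinearity and
\eqref{eq:leibniz}. This proves (i).

The equation $\Com_N=0$ reads \eqref{eq:c2} and \eqref{eq:c3} on the last two
rows. On the first row it is \eqref{eq:c2} with $(a,z_1)$ and $(b,z_2)$
interchanged. Taking again the largest of finitely many exponents, we see that
these two axioms say that $\hV$ is weakly commutative. So (ii) follows from (i)
and Corollary~\ref{co:jac}.

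The conditions \eqref{eq:D} for the pairs $(\bar a,b)$ and $(a,\bar b)$ are the
two lines of \eqref{eq:dD}. For $(a,b)$ they are the sum of these lines, and for
$(\bar a,\bar b)$ they are trivial. This proves (iii). Then (iv) follows from (i),
(iii) and Corollary~\ref{co:jac}.
\end{proof}

\subsection{Rota-Baxter operators and the splitting property}

\begin{thm}\label{thm:rbdend}
Let $P$ be an RBO of weight $\la$ on a vertex Leibniz algebra $(V,Y)$, and define
$\prec_z$ and $\succ_z$ by \eqref{eq:ops}.
\begin{enumerate}
\item $(V,\prec_z,\succ_z)$ is a dendriform field algebra.
\item If $\la=0$, then it is a dendriform vertex Leibniz algebra. If moreover $P$
commutes with a translation operator $D$ of $(V,Y)$, then
$(V,\prec_z,\succ_z,D)$ is a dendriform vertex algebra.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:matrix} and \eqref{eq:double}, the map $a+\bar u\mapsto M(a,u)$ is a
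homomorphism $\hV\to V\otimes M_2(\C)$. It is injective on $\overline V$. So a
defect vanishes on a row of \eqref{eq:table} as soon as it vanishes on the image
of that triple.

By Corollary~\ref{co:jac} and Lemma~\ref{lm:tensor}, $V\otimes M_2(\C)$ is weakly
associative. This gives \eqref{eq:a1}--\eqref{eq:a3}, with $N$ depending only on
$a$ and $c$. If $\la=0$, then $M(a,u)=Pa\otimes I+u\otimes T$ lies in
$V\otimes\C[T]$, which is weakly commutative by the same two results. This gives
\eqref{eq:c2} and \eqref{eq:c3}, with $N$ depending only on $a$ and $b$. If also
$PD=DP$, then \eqref{eq:dD} is \eqref{eq:D} for the pairs $(a,Pb)$ and $(Pa,b)$.
\end{proof}

\begin{thm}\label{thm:split}
If $V$ is a dendriform field algebra, a dendriform vertex Leibniz algebra or a
dendriform vertex algebra, then $(V,\star_z)$ is respectively a field Leibniz
algebra, a vertex Leibniz algebra or, with the same $D$, a vertex algebra without
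vacuum.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:double}, $\hV$ has the structure in question, and
$(V,\star_z)$ is a subalgebra of $\hV$. In the last case it is stable under $\hD$.
\end{proof}

\subsection{The dendriform Jacobi identities}

\begin{thm}\label{thm:jacobi}
$(V,\prec_z,\succ_z)$ is a dendriform vertex Leibniz algebra if and only if, for
all $a,b,c\in V$,
\begin{align}
\delta_1\,a\prec_{z_1}(b\star_{z_2}c)-\delta_2\,b\succ_{z_2}(a\prec_{z_1}c)
&=\delta_3\,(a\prec_{z_0}b)\prec_{z_2}c,\label{eq:j1}\\
\delta_1\,a\succ_{z_1}(b\prec_{z_2}c)-\delta_2\,b\prec_{z_2}(a\star_{z_1}c)
&=\delta_3\,(a\succ_{z_0}b)\prec_{z_2}c,\label{eq:j2}\\
\delta_1\,a\succ_{z_1}(b\succ_{z_2}c)-\delta_2\,b\succ_{z_2}(a\succ_{z_1}c)
&=\delta_3\,(a\star_{z_0}b)\succ_{z_2}c.\label{eq:j3}
\end{align}
If $\prec_z$, $\succ_z$ and $D$ are only assumed to satisfy \eqref{eq:dD}, then
these three identities are equivalent to one another, and each holds if and only
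if $(V,\prec_z,\succ_z,D)$ is a dendriform vertex algebra.
\end{thm}
\begin{proof}
The identities say that $\Jac=0$ on the three rows of \eqref{eq:table}. By
\eqref{eq:leibniz}, together they say that $\hV$ is a vertex Leibniz algebra. So
the first claim is Proposition~\ref{prop:double}(ii).

Under \eqref{eq:dD}, $\hD$ is a translation operator. By Lemma~\ref{lm:sym}(ii),
if one of $\Jac(\bar a,b,c)$, $\Jac(b,\bar a,c)$ and $\Jac(b,c,\bar a)$ vanishes,
then all three do. Hence \eqref{eq:j1}--\eqref{eq:j3} are equivalent, and the last
claim is Proposition~\ref{prop:double}(iv).
\end{proof}

\begin{remark}
Under \eqref{eq:dD}, Corollary~\ref{co:jac} for $\hV$ also shows that
\eqref{eq:a1}--\eqref{eq:a3} are equivalent to \eqref{eq:c2}--\eqref{eq:c3}, which
is \cite[Proposition~4.8]{BGLW}. In fact \eqref{eq:a1} alone then implies all the
axioms. Indeed, it gives $\Ass_N(\bar a,b,c)=\Ass_N(\bar a,c,b)=0$ for large $N$,
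hence \eqref{eq:j1} by Lemmas~\ref{lm:sym}(i) and~\ref{lm:jac}, and
Theorem~\ref{thm:jacobi} applies.
\end{remark}

\end{document}
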